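\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[compress]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title{Optimal Energy Decay Rates in\\ Deep Convolutional Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The depth that a scattering network needs is set by how quickly the energy $W_N(f)$ left in its $N$-th layer decays. For general analytic high-pass filters, Wiatowski, Grohs, and B\"olcskei proved polynomial decay. The best general bound to date, due to Getter, is $\mathcal O(N^{-2\min\{s,1\}/d})$ for inputs in the Sobolev space $H^s(\Rd)$. We show that, under the assumptions of Wiatowski, Grohs, and B\"olcskei, the decay is in fact exponential in every dimension. For $d=1$, and in every dimension for filters supported in the orthants of one coordinate system, we find the optimal rate. It is $\kappa_s^N$, with $\kappa_s=4^{-s}\Gamma(\frac12+s)\Gamma(1-s)/\sqrt\pi$, for $s\le\frac12$, and $2^{-N}$ for all smoother inputs. The proof rests on a sharp Sobolev inequality for the modulus of an analytic signal. We also show that, once analyticity is dropped, Getter's exponent is optimal for all $s$ and $d$. In particular, the exponent $2/d$ cannot be improved even for band-limited inputs.
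\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{cattering} networks, introduced by Mallat \cite{Mallat} and extended to general filters in \cite{WB}, are deep convolutional neural networks (DCNNs) that alternate convolutions with the modulus non-linearity. Each layer hands part of the signal energy to the feature vector and passes the remainder on. An implementation has to stop at some depth $N$, and it then discards the energy $W_N(f)$ still held by the feature maps. The decay of $W_N(f)$ therefore determines how deep the network must be. When the filters are learned, little is known about their shape, and one needs decay rates that hold for a whole class of filters.

Exponential decay has so far been established for filters with a particular structure: one-dimensional wavelets \cite{Waldspurger,WGB}, filters of uniformly bounded bandwidth \cite{CzajaLi}, and other systems that are well localized in frequency \cite{FG,GT}. For unstructured filters only polynomial rates are known. Wiatowski, Grohs, and B\"olcskei \cite{WGB} obtained such a rate for all analytic high-pass filters. Getter \cite{Getter} recently improved the exponent and removed the analyticity condition. He also showed that exponential decay can fail when analyticity is not assumed.

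\paragraph*{Contributions}
Our first result is that the analyticity and high-pass conditions of \cite{WGB} alone force exponential decay, for every Sobolev input and in every dimension, with explicit constants.

Our second result is the optimal decay factor, for every Sobolev index $s>0$, when the filters are analytic with respect to a common coordinate system. This covers all analytic high-pass filters in dimension one. For $s\ge\frac12$ the bound on the energy halves with every layer, and no faster rate can be guaranteed even for Schwartz inputs.

Our third result is that, without analyticity, the polynomial exponent of \cite{Getter} is optimal for all $s$ and $d$. Both optimality proofs use a principle that may be useful elsewhere: a single filter bank, repeated in every layer, can retain as much energy as a network that chooses new filters at every node.

\paragraph*{Notation}
The Fourier transform is $\wh f(\omega)=\int_{\Rd}f(x)e^{-2\pi i\langle x,\omega\rangle}\dd x$, and $\check f$ is the inverse transform. The open ball of radius $r$ around $x$ is $B_r(x)$, and $\T=\R/\Z$. For $s\ge0$ we set
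\[
[f]_s^2:=\int_{\Rd}|\omega|^{2s}|\wh f(\omega)|^2\dd\omega,\qquad H^s(\Rd):=\{f\in L^2(\Rd)\mid [f]_s<\infty\}.
\]
The \emph{coordinate orthants} are the $2^d$ closed sets $\{\pm\omega_1\ge0,\dots,\pm\omega_d\ge0\}$. An \emph{orthant} is the image of a coordinate orthant under an orthogonal matrix. For $R>0$ we write $f_R(x):=R^{d/2}f(Rx)$.

\section{The feature extractor}

We use the architecture of \cite{WGB}. Layer $n\ge1$ has an output-generating filter $\chi_n$ and countably many filters $g_{\lambda_n}$, $\lambda_n\in\Lambda_n$. They belong to $L^1(\Rd)\cap L^2(\Rd)$ and form a frame, that is,
\begin{equation}\label{eq:LP}
0<A_n\le|\wh{\chi_n}(\omega)|^2+\sum_{\lambda_n\in\Lambda_n}|\wh{g_{\lambda_n}}(\omega)|^2\le B_n,\qquad\text{a.e. }\omega\in\Rd.
\end{equation}
The frame is \emph{Parseval} if $A_n=B_n=1$. A path $q=(\lambda_1,\dots,\lambda_n)\in\Lambda^n:=\Lambda_1\times\dots\times\Lambda_n$ produces the feature map
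\[
U[q]f:=\big|\cdots\big||f*g_{\lambda_1}|*g_{\lambda_2}\big|\cdots*g_{\lambda_n}\big|,
\]
and the empty path produces $f$ itself. The features of layer $n\ge0$ are $\Phi^n(f):=\{(U[q]f)*\chi_{n+1}\}_{q\in\Lambda^n}$. We write $|||\Phi^n(f)|||^2$ for the sum of their squared $L^2$-norms.

\section{The energy decay problem}

The energy held by the feature maps of layer $N$ is
\[
W_N(f):=\sum_{q\in\Lambda^N}\|U[q]f\|_2^2 .
\]
Dividing the filters of each layer $n$ by $\sqrt{B_n}$ divides $W_N(f)$ by $B_1\cdots B_N$. \emph{We therefore assume $B_n\le1$ throughout.} For general frames, our upper bounds hold after multiplication by $B_1\cdots B_N$. Each layer is now non-expansive, so
\begin{equation}\label{eq:lip}
W_{N+1}(f)\le W_N(f),\qquad \big|W_N(f)^{1/2}-W_N(h)^{1/2}\big|\le\|f-h\|_2 .
\end{equation}
For Parseval frames, \eqref{eq:LP} gives the energy balance
\begin{equation}\label{eq:balance}
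\sum_{n=0}^{N}|||\Phi^n(f)|||^2=\|f\|_2^2-W_{N+1}(f).
\end{equation}

Two bounds are known for unstructured filters and $f\in H^s(\Rd)$. Under Assumption~\ref{ass} below, \cite[Theorem 1]{WGB} states that
\begin{equation}\label{eq:WGB}
W_N(f)=\mathcal O\big(N^{-\alpha\min\{1,2s\}}\big),
\end{equation}
where $\alpha=1$ for $d=1$ and $\alpha=\log_2\sqrt{d/(d-1/2)}$ for $d\ge2$. If all layers use the same Parseval frame and $\wh\chi(0)\ne0$, then \cite[Corollary 1.5]{Getter} states that
\begin{equation}\label{eq:Getter}
W_N(f)=\mathcal O\big(N^{-2\min\{s,1\}/d}\big).
\end{equation}
Some smoothness of the input is needed for any rate, since on $L^2(\Rd)$ the decay can be arbitrarily slow even for wavelets \cite{FG}.

The bound \eqref{eq:Getter} is stronger than \eqref{eq:WGB} and makes no use of analyticity. This raises two questions: what does analyticity contribute, and what are the true worst-case rates with and without it?

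\section{Main results}

The following conditions are those of \cite[Assumption 1]{WGB}.

\begin{assumption}\label{ass}
There is a $\delta>0$ such that, for all $n\ge1$ and $\lambda_n\in\Lambda_n$,
\begin{itemize}
\item[a)] (high-pass) $\wh{g_{\lambda_n}}$ vanishes on $B_\delta(0)$, and
\item[b)] (analyticity) $\wh{g_{\lambda_n}}$ is supported in an orthant, which may depend on $\lambda_n$.
\end{itemize}
\end{assumption}

We call the filters \emph{aligned} if one orthogonal change of coordinates turns all orthants in b) into coordinate orthants. For $d=1$ this is automatic. The decay factors in our results are
\begin{equation}\label{eq:kappa}
\kappa_s:=\frac{\Gamma(\frac12+s)\,\Gamma(1-s)}{4^s\sqrt\pi},\quad 0\le s\le\tfrac12,
\qquad\text{and}\qquad
\rho_d:=\min\bigg\{\frac{\sqrt d}{2},\ \frac{1+\sqrt{1-1/d}}{2}\bigg\}.
\end{equation}
We have $\kappa_0=1$ and $\kappa_{1/2}=\frac12$. The function $\beta(s):=\log\kappa_s$ is strictly convex, and $\beta'(\frac12)=-\log4+\psi(1)-\psi(\frac12)=0$, where $\psi=\Gamma'/\Gamma$. Hence $\kappa_s$ is strictly decreasing and $\kappa_s\le4^{-s}$. For $s<\frac12$, the duplication formula gives
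\begin{equation}\label{eq:kappa2}
\kappa_s=\frac{\Gamma(\frac12+s)\,\Gamma(1-2s)}{\Gamma(\frac12-s)}.
\end{equation}
Moreover, $\rho_1=\frac12$, $\rho_2=2^{-1/2}$, and $\rho_d\le1-\frac1{4d}$ for all $d$.

\begin{theorem}\label{thm:main}
Let $d\ge1$.
\begin{itemize}
\item[i)] Under Assumption~\ref{ass}, we have, for all $f\in H^{1/2}(\Rd)$ and $N\ge1$,
\begin{equation}\label{eq:half}
W_N(f)\le\delta^{-1}\rho_d^{\,N-1}[f]_{1/2}^2,
\end{equation}
and, for all $f\in L^2(\Rd)$ and $N\ge1$,
\begin{equation}\label{eq:kernel}
W_N(f)\le2\int_{\Rd}|\wh f(\omega)|^2\min\Big\{1,\ \rho_d^{\,N-1}\frac{|\omega|}{\delta}\Big\}\dd\omega .
\end{equation}
In particular, $W_N(f)=\mathcal O\big(\rho_d^{\,\min\{1,2s\}N}\big)$ for $f\in H^s(\Rd)$, $s>0$.
\item[ii)] If, in addition, the filters are aligned, then for all $0<s\le\frac12$, $f\in H^s(\Rd)$, and $N\ge1$,
\begin{equation}\label{eq:aligned}
W_N(f)\le d^{1-s}\,\delta^{-2s}\,\kappa_s^{\,N-1}\,[f]_s^2 .
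\end{equation}
\item[iii)] The factor $\kappa_s$ is optimal. For every $0<s\le\frac12$ there are a Parseval frame of aligned Schwartz filters satisfying Assumption~\ref{ass} and an $f\in H^s(\Rd)$ such that, with this frame in every layer,
\[
\limsup_{N\to\infty}W_N(f)^{1/N}=\kappa_s .
\]
For $s=\frac12$, the input $f$ can be taken to be a Schwartz function.
\end{itemize}
\end{theorem}

\begin{proof}
Statements i) and ii) are proved in Appendix~\ref{app:upper}, and statement iii) in Appendix~\ref{app:lower}.
\end{proof}

For aligned filters, the worst-case decay factor on $H^s(\Rd)$ is thus exactly $\kappa_{\min\{s,1/2\}}$, for all $s>0$ and independently of the dimension. The upper bound comes from the following inequality, which measures how far the modulus moves an analytic signal towards low frequencies.

\begin{proposition}\label{prop:mod}
Let $0<s\le\frac12$, and let $u\in H^s(\R)$ have its Fourier transform supported in $[0,\infty)$ or in $(-\infty,0]$. Then
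\begin{equation}\label{eq:mod}
[\,|u|\,]_s^2\le\kappa_s\,[u]_s^2 .
\end{equation}
\end{proposition}

\begin{proof}
See Appendix~\ref{app:mod}.
\end{proof}

The constant in \eqref{eq:mod} is the best possible, since a smaller one would improve \eqref{eq:aligned} and contradict Theorem~\ref{thm:main} iii). The endpoint $s=\frac12$ is also a short consequence of Dirichlet's principle and the Cauchy--Riemann equations, and we do not claim that case of \eqref{eq:mod} as new. For $s<\frac12$, the closest result we know is the contractive embedding of Dirichlet-type spaces into Hardy spaces \cite{Llinares}, which controls a Lebesgue norm of $|u|$.

\begin{remark}\label{rem:dir}
Exponential decay does not require exact analyticity. Suppose that Assumption~\ref{ass} a) holds, and that there are $\theta\in(0,1]$ and unit vectors $e_{\lambda_n}$ such that, for all $n$,
\begin{equation}\label{eq:dir}
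\sum_{\lambda_n\in\Lambda_n}\langle e_{\lambda_n},\omega\rangle\,|\wh{g_{\lambda_n}}(\omega)|^2\ge\theta\,|\omega|\sum_{\lambda_n\in\Lambda_n}|\wh{g_{\lambda_n}}(\omega)|^2,\qquad\text{a.e. }\omega\in\Rd .
\end{equation}
Appendix~\ref{app:upper} shows that Theorem~\ref{thm:main} i) then holds with $\frac12(1+\sqrt{1-\theta^2})$ in place of $\rho_d$.
\end{remark}

Our second theorem describes what happens when only the high-pass condition is kept.

\begin{theorem}\label{thm:poly}
Let $d\ge1$. In each of the following statements, the network uses one Parseval frame of Schwartz filters in every layer, and this frame satisfies Assumption~\ref{ass} a).
\begin{itemize}
\item[i)] For every $0<s\le1$ and every sequence $\eps_N\to0$, there are a network and an $f\in H^s(\Rd)$ such that
\[
W_N(f)\ge\eps_N\,N^{-2s/d}\qquad\text{for infinitely many }N .
\]
\item[ii)] There are a network and a band-limited Schwartz function $f$ such that, for every $\eps>0$,
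\[
W_N(f)\ge N^{-2/d-\eps}\qquad\text{for infinitely many }N .
\]
\end{itemize}
Consequently, the exponent in \eqref{eq:Getter} is optimal for all $s>0$ and $d\ge1$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:poly}.
\end{proof}

One case is not settled by these theorems. For $d\ge2$ and filters that satisfy Assumption~\ref{ass} but need not be aligned, the worst-case factor on $H^s(\Rd)$, $s\le\frac12$, lies between $\kappa_s$ and $\rho_d^{2s}<1$. We do not know its exact value.

We now compare the methods with earlier work.

\textit{Relation to} \cite{WGB}: Theorem~\ref{thm:main} i) has the hypotheses of \cite[Theorem 1]{WGB} and replaces the polynomial rate \eqref{eq:WGB} by an exponential one. Since $\kappa_s\le2^{-2s}$, statement ii) also improves the factors $(5/3)^{-2s}$ and $(3/2)^{-2s}$ obtained in \cite[Theorem 2]{WGB} for wavelets and for Weyl-Heisenberg filters. The proofs in \cite{WGB}, which follow \cite{Mallat,Waldspurger}, compare the modulus with one fixed frequency shift per filter. For general filters that shift is of order $\delta$, so each layer makes only additive progress. Proposition~\ref{prop:mod} gains a constant factor however wide the filter is.

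\textit{Relation to} \cite{Waldspurger,CzajaLi,FG,GT}: The exponential rates in these papers depend on the dilation structure or the frequency localization of the filters. For narrow filters they can be better than our worst-case rate. Strict contraction of a Sobolev norm from layer to layer is used for wave-packet systems in \cite[Section 6]{GT}, where it is derived from frequency localization. Here it is derived from analyticity alone.

\textit{Relation to} \cite{Getter}: For $d=1$, \cite[Theorem 1.6]{Getter} provides a network and a band-limited input with $\limsup_NW_N(f)^{1/N}=1$. That construction takes high frequencies from the corners created by the first modulus, aligns their phases to form a peak, and keeps the peak alive with a flat filter. It repeats this along a lacunary sequence of scales. Our proof of Theorem~\ref{thm:poly} ii) has the same outline. Reaching the exponent $2/d$ takes three further ingredients: a cascade that carries energy $R^{-2-\eps}$ to frequency $R$ (Lemma~\ref{lem:cascade}), a lifetime of order $R^d$ for a peak of width $1/R$ (Lemma~\ref{lem:store}), and the reduction to a single filter bank (Proposition~\ref{prop:sim}).

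\section{Number of layers needed}

Theorem~\ref{thm:main} yields a depth that is logarithmic in the bandwidth and in the accuracy, and at most linear in the dimension.

\begin{corollary}\label{cor:layers}
Let all frames be Parseval and satisfy Assumption~\ref{ass}. Let $\eps\in(0,1)$ and $L\ge\delta$. Suppose that $[f]_{1/2}^2\le L\|f\|_2^2$, which holds if $\wh f$ is supported in $B_L(0)$. Then
\[
\sum_{n=0}^N|||\Phi^n(f)|||^2\ge(1-\eps)\|f\|_2^2\qquad\text{whenever}\qquad N\ge\frac{\ln(L/(\eps\delta))}{\ln(1/\rho_d)} .
\]
In particular, $N\ge\log_2(L/(\eps\delta))$ suffices for $d=1$, and $N\ge4d\ln(L/(\eps\delta))$ suffices for every $d$.
\end{corollary}

\begin{proof}
By \eqref{eq:half}, $W_{N+1}(f)\le\rho_d^N(L/\delta)\|f\|_2^2\le\eps\|f\|_2^2$. Now apply \eqref{eq:balance}.
\end{proof}

Table~\ref{tab} compares this with \cite[Corollary 1]{WGB}, where we take the free parameter $l>1$ close to $1$.

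\begin{table}[h]
\centering
\caption{Depth that guarantees the fraction $1-\eps$ of the energy, for $d=1$ and $L/\delta=100$.}\label{tab}
\begin{tabular}{l|ccc}
$1-\eps$ & $0.9$ & $0.95$ & $0.99$\\\hline
general filters, \cite{WGB} & 1948 & 3949 & 19949\\
Weyl-Heisenberg filters, \cite{WGB} & 19 & 21 & 25\\
wavelets, \cite{WGB} & 15 & 17 & 20\\
general filters, Corollary~\ref{cor:layers} & 10 & 11 & 14
\end{tabular}
\end{table}

\appendices

\section{Proof of Proposition \ref{prop:mod}}\label{app:mod}

The idea is to factor $u$ into two analytic signals of equal modulus, as in the classical theory of Hardy spaces \cite{Duren}. The inequality then splits into one problem of potential theory for each frequency.

By complex conjugation we may assume that $\wh u$ is supported in $[0,\infty)$. It suffices to treat a dense set of such $u$. Indeed, if $u^{(m)}\to u$ in $H^s$, then $|u^{(m)}|\to|u|$ in $L^2$, and Fatou's lemma gives $[\,|u|\,]_s\le\liminf_m[\,|u^{(m)}|\,]_s$.

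The Fourier transform of $(x+i)^{-m}$ is a non-zero multiple of $\xi^{m-1}e^{-2\pi\xi}$ for $\xi>0$ and vanishes for $\xi<0$. For $m\ge2$, these transforms span a dense subspace of $L^2((0,\infty),(1+\xi^2)^s\mathrm d\xi)$. To see this, note that if $h$ is orthogonal to all of them, then the Laplace transform of $\xi(1+\xi^2)^sh(\xi)$ vanishes to infinite order at $2\pi$, so $h=0$. We may therefore assume that
\[
u(x)=(x+i)^{-2}p(z),\qquad z=\frac{x-i}{x+i},
\]
for a polynomial $p$. After a small change of its coefficients, $p$ has no zeros on the unit circle. Then $p=bh^2$, where $b$ is a finite Blaschke product and $h$ is holomorphic near the closed unit disc. Set
\[
u_1(x):=(x+i)^{-1}b(z)h(z),\qquad u_2(x):=(x+i)^{-1}h(z).
\]
On the real line we have
\[
u=u_1u_2,\qquad |u|=|u_1|^2=|u_2|^2 .
\]
Both factors belong to the Hardy space of the upper half-plane and have square-integrable derivatives. Hence $\wh{u_1}$ and $\wh{u_2}$ are supported in $[0,\infty)$, and $(1+\xi)\wh{u_j}\in L^2$. In particular, $\wh{u_j}\in L^1$.

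For $0\le a\le\xi$, put $F_\xi(a):=\wh{u_1}(a)\wh{u_2}(\xi-a)$, so that $\wh u(\xi)=\int_0^\xi F_\xi(a)\dd a$. Then
\begin{align}
[\,|u|\,]_s^2&=\int_\R|\omega|^{2s}\,\wh{|u_1|^2}(\omega)\,\overline{\wh{|u_2|^2}(\omega)}\dd\omega\nonumber\\
&=\iiint|\omega|^{2s}\,\wh{u_1}(c+\omega)\,\overline{\wh{u_1}(c)}\;\overline{\wh{u_2}(y+\omega)}\,\wh{u_2}(y)\dd c\dd y\dd\omega\nonumber\\
&=\int_0^\infty\bigg(\int_0^\xi\!\!\int_0^\xi|a-c|^{2s}F_\xi(a)\overline{F_\xi(c)}\dd a\dd c\bigg)\mathrm d\xi,\label{eq:split}
\end{align}
where we substituted $a=c+\omega$ and $\xi=a+y$. The triple integral converges absolutely, because it is dominated by $\int_0^\infty\xi^{2s}(|\wh{u_1}|*|\wh{u_2}|)^2(\xi)\dd\xi$. This is finite by $\xi^s\le a^s+(\xi-a)^s$ and Young's inequality. Lemma~\ref{lem:energy} below, rescaled to $[0,\xi]$, bounds the bracket in \eqref{eq:split} by $\kappa_s\xi^{2s}|\wh u(\xi)|^2$. This proves \eqref{eq:mod}. \hfill$\square$

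The remaining lemma combines the conditional negative definiteness of $|x-y|^{2s}$ \cite{Schoenberg} with the equilibrium measure of an interval \cite{PS}. We include the short proof.

\begin{lemma}\label{lem:energy}
For $0<s\le\frac12$ and every complex measure $\mu$ on $[0,1]$,
\[
I(\mu):=\iint|x-y|^{2s}\dd\mu(x)\dd\overline\mu(y)\le\kappa_s\,|\mu([0,1])|^2 .
\]
\end{lemma}

\begin{proof}
We have $|x|^{2s}=c_s\int_\R(1-\cos tx)|t|^{-1-2s}\dd t$ with $c_s>0$. If $\mu_0$ has total mass zero, it follows that
\[
I(\mu_0)=-c_s\int_\R\Big|\int e^{itx}\dd\mu_0(x)\Big|^2|t|^{-1-2s}\dd t\le0 .
\]
Suppose that $\nu$ is a probability measure on $[0,1]$ with
\begin{equation}\label{eq:pot}
\int|x-y|^{2s}\dd\nu(y)=\kappa_s,\qquad x\in[0,1].
\end{equation}
Write $\mu=m\nu+\mu_0$ with $m=\mu([0,1])$. The cross terms vanish by \eqref{eq:pot}, so $I(\mu)=\kappa_s|m|^2+I(\mu_0)\le\kappa_s|m|^2$.

It remains to find $\nu$. For $s=\frac12$, put mass $\frac12$ at each endpoint. For $s<\frac12$, let $\nu$ have density proportional to $(y(1-y))^{-1/2-s}$. The left side of \eqref{eq:pot} is absolutely continuous in $x$, and its derivative is a constant multiple of
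\[
\int_0^1\frac{\sgn(x-y)\,|x-y|^{2s-1}}{(y(1-y))^{1/2+s}}\dd y=(x(1-x))^{s-1/2}\int_0^\infty\frac{\sgn(1-t)\,|1-t|^{2s-1}}{t^{1/2+s}}\dd t .
\]
Here we substituted $y=tx/(1-x+tx)$. The last integral converges absolutely and changes sign under $t\mapsto1/t$, so it is zero. The left side of \eqref{eq:pot} is therefore constant. At $x=0$ it is the ratio of Beta functions $\mathrm B(\frac12+s,\frac12-s)/\mathrm B(\frac12-s,\frac12-s)$, which equals $\kappa_s$ by \eqref{eq:kappa2}.
\end{proof}

\section{Proof of statements i) and ii) in Theorem \ref{thm:main}}\label{app:upper}

Set $E_n(s):=\sum_{q\in\Lambda^n}[U[q]f]_s^2$. The high-pass condition and \eqref{eq:LP} give $\sum_{\lambda_N}|\wh{g_{\lambda_N}}(\omega)|^2\le(|\omega|/\delta)^{2s}$ a.e. Hence
\begin{equation}\label{eq:gap}
W_N(f)\le\delta^{-2s}E_{N-1}(s).
\end{equation}

We start with ii), and choose coordinates in which all the orthants are coordinate orthants. Define
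\[
\langle\!\langle v\rangle\!\rangle_s^2:=\sum_{k=1}^d\int_{\Rd}|\omega_k|^{2s}|\wh v(\omega)|^2\dd\omega,
\qquad\text{so that}\qquad
[v]_s^2\le\langle\!\langle v\rangle\!\rangle_s^2\le d^{1-s}[v]_s^2 .
\]
By Plancherel's theorem, the $k$-th term is the integral of the squared one-dimensional seminorm of $v$ over all lines parallel to the $k$-th axis. If $\wh u$ is supported in a coordinate orthant, then the restriction of $u$ to almost every such line has a one-sided Fourier transform. Proposition~\ref{prop:mod} thus gives
\begin{equation}\label{eq:slices}
\langle\!\langle\,|u|\,\rangle\!\rangle_s^2\le\kappa_s\langle\!\langle u\rangle\!\rangle_s^2 .
\end{equation}
Taking $u=v*g_{\lambda_n}$ and using \eqref{eq:LP}, we get $\sum_{\lambda_n}\langle\!\langle\,|v*g_{\lambda_n}|\,\rangle\!\rangle_s^2\le\kappa_s\langle\!\langle v\rangle\!\rangle_s^2$. By induction, $E_n(s)\le d^{1-s}\kappa_s^n[f]_s^2$. Together with \eqref{eq:gap}, this proves \eqref{eq:aligned}.

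For i), we claim that every $v\in H^{1/2}(\Rd)$ satisfies
\begin{equation}\label{eq:step}
\sum_{\lambda\in\Lambda_n}[\,|v*g_\lambda|\,]_{1/2}^2\le\rho_d\,[v]_{1/2}^2 .
\end{equation}
Write $u_\lambda:=v*g_\lambda$ and $E_\lambda:=[u_\lambda]_{1/2}^2$, so that $\sum_\lambda E_\lambda\le[v]_{1/2}^2$. Applying \eqref{eq:slices} in coordinates adapted to the orthant of $g_\lambda$ gives $[\,|u_\lambda|\,]_{1/2}^2\le\frac12\sqrt d\,E_\lambda$. This yields \eqref{eq:step} with the first constant in the definition of $\rho_d$.

For the second constant, let $e_\lambda$ be the unit vector along the diagonal of the orthant of $g_\lambda$. On this orthant $\langle e_\lambda,\omega\rangle\ge|\omega|/\sqrt d$, so \eqref{eq:dir} holds with $\theta=d^{-1/2}$. We now use only \eqref{eq:dir}, which also proves Remark~\ref{rem:dir}. The numbers $J_\lambda:=\int\langle e_\lambda,\omega\rangle|\wh{u_\lambda}(\omega)|^2\dd\omega$ satisfy $|J_\lambda|\le E_\lambda$ and $\sum_\lambda J_\lambda\ge\theta\sum_\lambda E_\lambda$. By the Cauchy--Schwarz inequality,
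\[
\sum_\lambda\sqrt{E_\lambda^2-J_\lambda^2}\le\Big(\sum_\lambda(E_\lambda-J_\lambda)\Big)^{1/2}\Big(\sum_\lambda(E_\lambda+J_\lambda)\Big)^{1/2}\le\sqrt{1-\theta^2}\,\sum_\lambda E_\lambda .
\]
Lemma~\ref{lem:jac} below then gives \eqref{eq:step} with the constant $\frac12(1+\sqrt{1-\theta^2})$.

Iterating \eqref{eq:step} and using \eqref{eq:gap} proves \eqref{eq:half}. For $f\in L^2(\Rd)$, let $f_1$ be the part of $f$ with frequencies $|\omega|\le\delta\rho_d^{1-N}$, and let $f_2=f-f_1$. By \eqref{eq:lip}, $W_N(f)\le2W_N(f_1)+2\|f_2\|_2^2$. Applying \eqref{eq:half} to $f_1$ gives \eqref{eq:kernel}. The rate on $H^s(\Rd)$ follows from $\min\{1,t\}\le t^{\min\{1,2s\}}$ for $t\ge0$. \hfill$\square$

\begin{lemma}\label{lem:jac}
Let $u\in H^{1/2}(\Rd)$ and let $e$ be a unit vector. Put $E:=[u]_{1/2}^2$ and $J:=\int\langle e,\omega\rangle|\wh u(\omega)|^2\dd\omega$. Then
\[
[\,|u|\,]_{1/2}^2\le\tfrac12\big(E+\sqrt{E^2-J^2}\big).
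\]
\end{lemma}

\begin{proof}
By density and Fatou's lemma, we may assume that $\wh u\in C_c^\infty(\Rd\setminus\{0\})$. Consider the harmonic extension
\[
Z(x,y):=\int_{\Rd}\wh u(\omega)e^{2\pi i\langle x,\omega\rangle-2\pi y|\omega|}\dd\omega,\qquad y>0 .
\]
With integrals over $\Rd\times(0,\infty)$, Plancherel's theorem gives
\[
\iint|\nabla Z|^2=2\pi E,\qquad\iint\Imag\big(\overline{\partial_yZ}\,\partial_eZ\big)=-\pi J .
\]
The gradient of $Z$ vanishes a.e.\ on $\{Z=0\}$, and there we set $\mathbf p=\mathbf q=0$. Elsewhere, define real vector fields $\mathbf p,\mathbf q$ by $\overline Z\,\nabla Z/|Z|=\mathbf p+i\mathbf q$. Then, almost everywhere,
\[
\mathbf p=\nabla|Z|,\qquad|\mathbf p|^2+|\mathbf q|^2=|\nabla Z|^2,\qquad\big|\Imag\big(\overline{\partial_yZ}\,\partial_eZ\big)\big|=|\mathbf p_y\mathbf q_e-\mathbf q_y\mathbf p_e|\le|\mathbf p||\mathbf q| .
\]
Put $X:=\iint|\mathbf p|^2$. The Cauchy--Schwarz inequality yields $X(2\pi E-X)\ge\pi^2J^2$, so $X\le\pi(E+\sqrt{E^2-J^2})$. Finally, $|Z|$ belongs to $H^1(\Rd\times(0,\infty))$ and has trace $|u|$. By Dirichlet's principle, $X$ is at least the Dirichlet integral of the harmonic extension of $|u|$, which is $2\pi[\,|u|\,]_{1/2}^2$.
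\end{proof}

\section{Reduction to a single filter bank}\label{app:sim}

Slowly decaying examples are easier to build if each node of the network may choose its own filters. This appendix shows that such examples can be realized with one frame for all nodes.

For $r\ge1$, let $\cG_r$ be the set of filters $g$ with $\wh g\in C_c^\infty(\{|\omega|>r\})$. Let $\cA_r$ consist of those $g\in\cG_r$ for which $\wh g$ is supported in a coordinate orthant. Fix $\cF\in\{\cG_r,\cA_r\}$. A \emph{bank} is a finite indexed family $\Psi$ in $\cF$ with $\sum_{g\in\Psi}|\wh g|^2\le1$. We write $W_N^\Psi(f)$ for the energy in layer $N$ when every layer uses the filters in $\Psi$. Define
\[
V_0(f):=\|f\|_2^2,\qquad V_N(f):=\sup_\Psi\sum_{g\in\Psi}V_{N-1}(|f*g|),
\]
where the supremum is over all banks. Thus $V_N(f)$ is the supremum of the energies in layer $N$ over all trees with an arbitrary bank at each node. In particular, $V_N(cf)=|c|^2V_N(f)$, and $V_N$ has both properties in \eqref{eq:lip}.

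\begin{proposition}\label{prop:sim}
For all $f\in L^2(\Rd)$ and $N\ge1$, we have $V_N(f)=\sup_\Psi W_N^\Psi(f)$.
\end{proposition}

\begin{proof}
Clearly $V_N\ge W_N^\Psi$. We prove the reverse inequality by induction on $N$. The case $N=1$ is the definition. Let $N\ge2$ and $\eps>0$. By the induction hypothesis, there are a bank $\{g_\lambda\}$ and banks $\Psi_\lambda$ with
\begin{equation}\label{eq:near}
\sum_\lambda W_{N-1}^{\Psi_\lambda}(|f*g_\lambda|)\ge V_N(f)-\eps .
\end{equation}
To merge these banks, we replace $|f*g_\lambda|$ by a long train of its translates, with a spacing that depends on $\lambda$. The spectrum of the train concentrates on a thin comb, and we let $\Psi_\lambda$ act on that comb only.

\emph{Step 1: Combs.} Fix $0<\eta<N^{-2}$ and distinct primes $p_\lambda>2/\eta$. The points $m/p_\lambda\in\T$ with $0<m<p_\lambda$ are all distinct. Choose smooth functions $h_\lambda:\T\to[0,1]$ with disjoint supports of total measure at most $\eta$, such that $h_\lambda(m/p_\lambda)=1$ for $0<m<p_\lambda$. Put $H:=\sum_\lambda h_\lambda$.

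For a smooth $h$ on $\T$, define $\check h\in\ell^1(\Z)$ by $h(t)=\sum_j\check h(j)e^{-2\pi ijt}$. The map $S_\lambda c:=|c*\check h_\lambda|$ is positively homogeneous and non-expansive on $\ell^2(\Z)$. Let $c_\lambda$ equal $M^{-1/2}$ on $\{0,p_\lambda,\dots,(M-1)p_\lambda\}$ and vanish elsewhere. The squared modulus of its Fourier series is the Fej\'er kernel evaluated at $p_\lambda t$. As $M\to\infty$, this converges weakly to the uniform probability measure on the $p_\lambda$ points $m/p_\lambda$. We can therefore fix $M$ so that $\|c_\lambda*\check h_\lambda-c_\lambda\|_2^2\le2/p_\lambda<\eta$ for all $\lambda$. Then $\|S_\lambda c_\lambda-c_\lambda\|_2\le\sqrt\eta$, and hence
\[
\|S_\lambda^{N-1}c_\lambda\|_2\ge1-(N-1)\sqrt\eta .
\]
For $0\le m<M$, set
\[
k_{\lambda,m}(t):=\frac1M\sum_{j=0}^{M-1}e^{2\pi ij(m/M-p_\lambda t)},\qquad h_{\lambda,m}:=(1-H)\,k_{\lambda,m} .
\]
Then $\sum_m|k_{\lambda,m}|^2=1$ and $|\check k_{\lambda,m}|=M^{-1/2}c_\lambda$. Also $\sum_m\|\check h_{\lambda,m}-\check k_{\lambda,m}\|_2^2=\int_\T H^2\le\eta$. It follows that
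\begin{equation}\label{eq:comb}
\Big(\sum_m\big\|S_\lambda^{N-1}|\check h_{\lambda,m}|\big\|_2^2\Big)^{1/2}\ge\|S_\lambda^{N-1}c_\lambda\|_2-\sqrt\eta\ge1-N\sqrt\eta .
\end{equation}

\emph{Step 2: Trains.} For $T>0$, $c\in\ell^1(\Z)$, and $v\in L^2(\Rd)$, put $c\otimes v:=\sum_jc(j)\,v(\cdot-jTe_1)$, where $e_1$ is the first coordinate vector. For $g\in\cF$, the filter $\check h\otimes g$ has Fourier transform $h(T\omega_1)\wh g(\omega)$, so it belongs to $\cF$. Moreover,
\[
(c\otimes v)*(\check h\otimes g)=(c*\check h)\otimes(v*g).
\]
As $T\to\infty$, we have
\begin{equation}\label{eq:train}
\big\|\,|c\otimes v|-|c|\otimes|v|\,\big\|_2\to0,\qquad\|c\otimes v\|_2\to\|c\|_2\|v\|_2 .
\end{equation}
If $c$ and $v$ have compact support, this holds because the translates are eventually disjoint. The general case follows by approximation, using $\|c\otimes v\|_2\le\|c\|_1\|v\|_2$.

\emph{Step 3: The bank.} Let $\Psi$ consist of all filters $\check h_{\lambda,m}\otimes g_\lambda$ and all filters $\check h_\lambda\otimes g$ with $g\in\Psi_\lambda$. The sum of the squared moduli of their Fourier transforms is at most $(1-H)^2+H^2\le1$, with $H$ evaluated at $T\omega_1$. Hence $\Psi$ is a bank.

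Consider a path that starts with $\check h_{\lambda,m}\otimes g_\lambda$ and continues with $\check h_\lambda\otimes g^{(2)},\dots,\check h_\lambda\otimes g^{(N)}$, where $g^{(n)}\in\Psi_\lambda$. By Step 2, its feature map is
\[
\big(S_\lambda^{N-1}|\check h_{\lambda,m}|\big)\otimes\big|\cdots\big||f*g_\lambda|*g^{(2)}\big|\cdots*g^{(N)}\big|+o(1)
\]
in $L^2$ as $T\to\infty$. We sum over these finitely many paths and use \eqref{eq:near}--\eqref{eq:train} to get
\[
\liminf_{T\to\infty}W_N^\Psi(f)\ge(1-N\sqrt\eta)^2\,(V_N(f)-\eps).
\]
Letting $\eta$ and $\eps$ tend to zero completes the induction.
\end{proof}

The next lemma combines banks designed for different depths into one frame.

\begin{lemma}\label{lem:glue}
Let $r_1\ge2$ and $r_{j+1}\ge2r_j$. For each $j\ge1$, let $\Psi_j$ be a bank whose Fourier transforms are supported in $D_j:=\{r_j<|\omega|<r_{j+1}\}$ and satisfy $\sum_{g\in\Psi_j}|\wh g|^2<1$. Then $\bigcup_j\Psi_j$ can be completed to a Parseval frame by adding a Schwartz output-generating filter and countably many filters from $\cA_1$. The network that uses this frame in every layer satisfies
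\[
W_N(f)\ge W_N^{\Psi_j}(f_j)\qquad\text{whenever }\wh f=\wh{f_j}\text{ on }D_j .
\]
\end{lemma}

\begin{proof}
The function $G:=\sum_j\sum_{g\in\Psi_j}|\wh g|^2$ is smooth, is less than $1$, and vanishes on $B_2(0)$. Choose $\wh\chi\in C_c^\infty(B_2(0))$ with values in $[0,1]$ that equals $1$ precisely on the closed unit ball. Let $O$ be the set of $\omega$ with $|\omega|>1$ and no zero coordinate. Choose smooth real functions $\zeta_k$, each supported in a closed ball inside $O$, with $\sum_k\zeta_k^2=1$ on $O$. The function $1-\wh\chi^2-G$ is smooth and positive on $O$. The filters with Fourier transforms $\zeta_k(1-\wh\chi^2-G)^{1/2}$ therefore lie in $\cA_1$, and they complete the frame. For the last claim, keep only the paths whose filters all come from $\Psi_j$.
\end{proof}

We will always apply these results as follows, and we call the procedure \emph{gluing}. Given $r_j$, we find $N_j\ge j$, a signal $f_j$, and a number $b_j<V_{N_j}(f_j)$, where $\cF$ is $\cG_{r_j}$ or $\cA_{r_j}$. Proposition~\ref{prop:sim} provides a bank $\Psi_j$ with $W_{N_j}^{\Psi_j}(f_j)>b_j$. This inequality persists when the filters are multiplied by a constant slightly less than $1$. We then choose $r_{j+1}\ge2r_j$ so large that $D_j$ contains the Fourier supports of $\Psi_j$. If $\wh{f_j}$ has compact support in $\{|\omega|>r_j\}$, we make $D_j$ contain that support too. Lemma~\ref{lem:glue} yields one network, with $\delta=1$, such that $W_{N_j}(f)>b_j$ whenever $\wh f=\wh{f_j}$ on $D_j$.

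\section{Proof of statement iii) in Theorem \ref{thm:main}}\label{app:lower}

In this appendix $\cF=\cA_r$. Fix a function $\varphi$ on $\R$ with $\wh\varphi\in C_c^\infty((1,2))$, $\wh\varphi\ge0$, and $\|\varphi\|_2=1$. The main work is the following one-dimensional bound.

\begin{lemma}\label{lem:exp}
Let $d=1$, $r\ge2$, $t>0$, and $0<\kappa<\kappa_{\min\{t,1/2\}}$. For every sufficiently large $N$ there is an $R>r$ with
\[
V_N(\varphi_R)>\kappa^NR^{2t}.
\]
\end{lemma}

We first deduce statement iii). For $d\ge2$, write $x=(x_1,x')$. For $v\in L^2(\R)$ and $w\in L^2(\R^{d-1})$, we have
\[
V_N\big(v(x_1)w(x')\big)\ge V_N(v)\,\|w\|_2^2 .
\]
This follows by induction on $N$, using product filters $g(x_1)\gamma(x')$. Here $g$ runs through a bank for $v$. The finitely many $\wh\gamma\in C_c^\infty(\R^{d-1})$ are supported in coordinate orthants and satisfy $\sum_\gamma|\wh\gamma|^2\le1$, and we choose them so that $\sum_\gamma\|w*\gamma\|_2^2$ is as close to $\|w\|_2^2$ as we wish. Now fix $w$ with $\wh w\in C_c^\infty(B_1(0))$ and $\|w\|_2=1$. For $d=1$, omit this factor.

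Let $t_j:=s$ if $s<\frac12$, and $t_j:=j$ if $s=\frac12$. Given $r_j$, Lemma~\ref{lem:exp} provides $N_j\ge j$ and $R_j>r_j$ such that
\[
f_j(x):=j^{-1}R_j^{-t_j}\varphi_{R_j}(x_1)w(x')\qquad\text{satisfies}\qquad V_{N_j}(f_j)>b_j:=j^{-2}\Big(\frac{j}{j+1}\,\kappa_s\Big)^{N_j}.
\]
We glue, and set $f:=\sum_jf_j$. The functions $\wh{f_j}$ have disjoint supports, contained in $\{R_j\le|\omega|\le3R_j\}$, and $R_j\ge2^j$. Hence $f\in H^s(\Rd)$. If $t_j=j$, then all derivatives of $\wh f$ decay faster than any power, so $f$ is a Schwartz function. Since $W_{N_j}(f)>b_j$, we get $\limsup_NW_N(f)^{1/N}\ge\kappa_s$. Statement ii) gives the reverse inequality. \hfill$\square$

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
The construction is guided by the functions $(x+ia)^{2s-1}$, $a>0$, which are formally extremal in \eqref{eq:mod}. The power spectrum of the modulus of such a function is a positive mixture of their power spectra. A suitable bank can therefore split the modulus into extremal signals again. We follow this process through linear functionals, which lets us control the effect of the spectral gap. Fix $0<\sigma<s<\tau<\frac12$.

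\emph{Step 1: Two functionals.} Let
\[
h(x):=\frac{\Gamma(\frac12+s)}{\sqrt\pi\,\Gamma(s)}\,(1+x^2)^{-1/2-s}.
\]
We use three classical formulas for the modified Bessel function $K_s$ \cite[8.432.5, 8.432.3, 6.576.4]{GR}. With $z=2\pi|\omega|$, they read
\[
\wh h(\omega)=\frac{2^{1-s}}{\Gamma(s)}z^sK_s(z),\qquad
z^sK_s(z)=\frac{2^s\sqrt\pi}{\Gamma(\frac12-s)}\int_1^\infty\frac{e^{-zb}\dd b}{(b^2-1)^{1/2+s}},\qquad
\int_0^\infty K_s(z)^2\dd z=\frac{\pi^2}{4\cos\pi s}.
\]
The first two show that $\wh h$ is positive, and smooth away from $0$. They also show that
\begin{equation}\label{eq:mix}
\wh h(\omega)^2=\int_1^\infty e^{-4\pi b|\omega|}\dd\nu(b)
\end{equation}
for a finite positive measure $\nu$. Using the third formula, we compute
\[
P:=\int_0^\infty\omega^{-2s}e^{-4\pi\omega}\dd\omega=(4\pi)^{2s-1}\Gamma(1-2s),\qquad
Q:=\int_\R|\omega|^{-2s}\,\wh h(\omega)^2\dd\omega=\frac{\pi^{1+2s}}{\Gamma(s)^2\cos\pi s}.
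\]
For $a>0$ and $v\in L^2(\R)$, define
\[
\ell_a(v):=\frac{a^{1/2-s}}{\sqrt Q}\int_\R\wh v(\omega)\,\wh h(a\omega)\dd\omega,\qquad
\widetilde\ell_a(v):=\frac{a^{1/2-s}}{\sqrt P}\int_\R\wh v(\omega)\,e^{-2\pi a|\omega|}\dd\omega .
\]
The Cauchy--Schwarz inequality gives $|\ell_a(v)|\le[v]_s$. We claim that every $u\in L^2(\R)$ with a one-sided Fourier transform satisfies
\begin{equation}\label{eq:lin}
|\widetilde\ell_a(u)|\le\kappa_s^{-1/2}\,\ell_a(|u|).
\end{equation}
By dilation and reflection, assume that $a=1$ and that $\wh u$ is supported in $[0,\infty)$. Then $u$ extends to the Hardy space of the upper half-plane, and $u(i)=\sqrt P\,\widetilde\ell_1(u)$. Cauchy's formula for $u(z)(z+i)^{-2s}$ at $z=i$ gives
\[
|u(i)|\le\frac{4^s}{2\pi}\int_\R\frac{|u(x)|\dd x}{(1+x^2)^{1/2+s}}=C\sqrt Q\,\ell_1(|u|),\qquad C:=\frac{4^s\,\Gamma(s)}{2\sqrt\pi\,\Gamma(\frac12+s)} .
\]
By $\Gamma(\frac12+s)\Gamma(\frac12-s)=\pi/\cos\pi s$ and \eqref{eq:kappa2},
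\[
\frac{C^2Q}{P}=\frac{\pi}{\cos(\pi s)\,\Gamma(\frac12+s)^2\,\Gamma(1-2s)}=\frac1{\kappa_s}.
\]
This proves \eqref{eq:lin}.

\emph{Step 2: One node.} Fix $a>0$ and $\eta>0$. In \eqref{eq:mix}, discard the large values of $b$ and round the others up to a finite grid. This gives a finite sum
\[
\sum_m\nu_me^{-4\pi b_m|\omega|}=\vartheta(\omega)\,\wh h(\omega)^2,\qquad\nu_m\ge0,\quad0\le\vartheta\le1,
\]
where $\vartheta\to1$ pointwise as the grid is refined and extended. Let $\zeta\in C_c^\infty((r,\infty))$ take values in $[0,1]$ and equal $1$ on $[2r,M]$. The filters
\[
\wh{g_{m,\pm}}(\omega):=\zeta(\pm\omega)\,\frac{\sqrt{\nu_m}\,e^{-2\pi ab_m|\omega|}}{\wh h(a\omega)}
\]
form a bank in $\cA_r$. Put $w_m:=(\nu_mb_m^{2s-1}P/Q)^{1/2}$. Then $\sum_{m,\pm}w_m^2=Q^{-1}\int|\omega|^{-2s}\vartheta\,\wh h^2\dd\omega\le1$, and
\[
\sum_{m,\pm}w_m\,\widetilde\ell_{ab_m}(v*g_{m,\pm})=\frac{a^{1/2-s}}{\sqrt Q}\int_\R\wh v(\omega)\,\zeta(|\omega|)\,\vartheta(a\omega)\,\wh h(a\omega)\dd\omega .
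\]
We estimate the difference between this expression and $\ell_a(v)$ by the Cauchy--Schwarz inequality. The region $|\omega|\le2r$ contributes at most
\[
\Big(\int_{|\omega|\le2r}|\omega|^{2s}|\wh v(\omega)|^2\dd\omega\Big)^{1/2}\le(2r)^{s-\sigma}[v]_\sigma .
\]
By dominated convergence, we can choose the grid and $M$, independently of $v$, so that the region $|\omega|>2r$ contributes at most $\eta[v]_s$. With \eqref{eq:lin}, we obtain
\begin{equation}\label{eq:node}
|\ell_a(v)|\le\kappa_s^{-1/2}\Big(\sum_{m,\pm}\ell_{ab_m}(|v*g_{m,\pm}|)^2\Big)^{1/2}+\eta[v]_s+(2r)^{s-\sigma}[v]_\sigma .
\end{equation}

\emph{Step 3: The tree.} Give the root the signal $\varphi_R$ and the label $a=1/R$. At a node with label $a$, use the bank of Step 2, and give the child $(m,\pm)$ the label $ab_m$. Summing over the nodes at depth $n$, with signals $v$ and labels $a$, set
\[
X_n:=\Big(\sum|\ell_a(v)|^2\Big)^{1/2},\qquad E_n(s'):=\sum[v]_{s'}^2 .
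\]
Then $X_0=c_0R^s$, where $c_0:=\ell_1(\varphi)>0$. Proposition~\ref{prop:mod} gives $E_n(s')\le\kappa_{s'}^n[\varphi_R]_{s'}^2\le4\kappa_{s'}^nR^{2s'}$ for $0<s'\le\frac12$. By \eqref{eq:node} and Minkowski's inequality,
\[
X_n\le\kappa_s^{-1/2}X_{n+1}+2\eta\,\kappa_s^{n/2}R^s+2(2r)^{s-\sigma}\kappa_\sigma^{n/2}R^\sigma .
\]
Since $\kappa_\sigma>\kappa_s$, iteration yields
\[
c_0R^s\le\kappa_s^{-N/2}X_N+2N\eta R^s+2N(2r)^{s-\sigma}(\kappa_\sigma/\kappa_s)^{N/2}R^\sigma .
\]
We choose
\[
\eta:=\frac{c_0}{8N},\qquad R:=2r\,\Big(\frac{8N}{c_0}\Big(\frac{\kappa_\sigma}{\kappa_s}\Big)^{N/2}\Big)^{1/(s-\sigma)} .
\]
Each of the last two terms then equals $c_0R^s/4$, so $X_N\ge\frac12c_0\kappa_s^{N/2}R^s$. On the other hand, H\"older's inequality gives
\[
X_N^2\le E_N(s)\le E_N(0)^{1-s/\tau}E_N(\tau)^{s/\tau}\le4\,V_N(\varphi_R)^{1-s/\tau}\,\kappa_\tau^{Ns/\tau}R^{2s}.
\]
Therefore $V_N(\varphi_R)\ge c\,(\kappa_s^\tau/\kappa_\tau^s)^{N/(\tau-s)}$, with $c>0$ independent of $N$. In terms of $\beta(s)=\log\kappa_s$, we have shown that
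\[
\liminf_{N\to\infty}\frac1N\log\frac{V_N(\varphi_R)}{R^{2t}}\ge\frac{\tau\beta(s)-s\beta(\tau)}{\tau-s}+t\,\frac{\beta(s)-\beta(\sigma)}{s-\sigma}.
\]
As $\sigma,\tau\to s$, the right side tends to $\beta(s)+(t-s)\beta'(s)$. If $t<\frac12$, take $s=t$. If $t\ge\frac12$, take $s$ close to $\frac12$ and use $\beta'(\frac12)=0$. In both cases $\sigma,s,\tau$ can be chosen so that the right side exceeds $\log\kappa$.
\end{proof}

\section{Proof of Theorem \ref{thm:poly}}\label{app:poly}

In this appendix $\cF=\cG_r$. We need two lemmas. The first says that a non-negative peak of width $1/R$ survives for about $R^d$ layers.

\begin{lemma}\label{lem:store}
Let $w\in L^2(\Rd)$ be non-negative and non-zero. There is a $c=c(w,r)>0$ such that $V_N(w_R)\ge c$ whenever $1\le N\le cR^d$.
\end{lemma}

The second is obtained by building such a peak from a fixed signal.

\begin{lemma}\label{lem:cascade}
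Let $v\in L^2(\Rd)$ be real-valued. Suppose that $\wh v$ is smooth and that $\wh v(\xi)\ne0$ for some $\xi$ with $|\xi|>r$. For every integer $n\ge2$ there is a $c>0$ such that $V_N(v)\ge cN^{-2(1+1/n)/d}$ for all $N\ge1$.
\end{lemma}

To prove i), fix $\varphi\ne0$ with $\wh\varphi\in C_c^\infty(\{1<|\omega|<2\})$. Given $r_j$, let $c_j$ be the constant of Lemma~\ref{lem:store} for $w=|\varphi|$, and put $R=(N/c_j)^{1/d}$. For large $N$ we have $R>r_j$, so a single filter in $\cG_{r_j}$ with $|\wh g|\le1$ reproduces $\varphi_R$. Hence $V_N(\varphi_R)\ge V_{N-1}(w_R)\ge V_N(w_R)\ge c_j$. The signal $f_j:=j^{-1}R^{-s}\varphi_R$ thus satisfies
\[
V_N(f_j)\ge j^{-2}c_j^{1+2s/d}N^{-2s/d}>\eps_NN^{-2s/d}
\]
once $N=N_j$ is large enough. We glue, and set $f:=\sum_jf_j$. The $f_j$ have disjoint spectra, so $f\in H^s(\Rd)$. This proves i).

To prove ii), choose $w\ge0$ with $\wh w\in C_c^\infty(B_1(0))$ and $w(0)>0$, and let
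\[
f(x):=x_1\,w(x)\,e^{8\pi ix_1}.
\]
This is a Schwartz function with spectrum in $B_1(4e_1)$. We start the gluing with $r_1=2$, $r_2=6$, and $\Psi_1=\{g\}$, where $0\le\wh g\le\frac12$ and $\wh g=\frac12$ on $B_1(4e_1)$. Then $v:=|f*g|=\frac12|x_1|w$. Since $v$ decays rapidly, $\wh v$ is smooth. Since $v$ is not differentiable at $0$, the support of $\wh v$ is unbounded. Lemma~\ref{lem:cascade} therefore applies for every $r$. For $j\ge2$, we take $f_j:=v$ and $n=4j$, and find $N_j\ge j$ with $V_{N_j}(v)>N_j^{-2/d-1/j}$. The glued network satisfies
\[
W_{N_j}(f)\ge W_{N_j+1}(f)\ge W_{N_j}(v)>N_j^{-2/d-1/j},
\]
which proves ii). \hfill$\square$

\begin{proof}[Proof of Lemma~\ref{lem:store}]
Choose $\phi\ge0$ with $\wh\phi\in C_c^\infty(B_1(0))$ and $\|\phi\|_2=1$. As $\phi$ is real-analytic, it is positive a.e., so $\langle w,\phi\rangle>0$. By taking $c$ small, we may assume that $R>2r$. Let $g\in\cG_r$ have an even Fourier transform with values in $[0,1]$ that equals $1$ for $2r\le|\omega|\le R$. Put $v_0:=w_R$ and $v_{n+1}:=|v_n*g|$. Since $\phi_R\ge0$ and $v_n*g$ is real-valued,
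\[
\langle v_{n+1},\phi_R\rangle\ge\langle v_n*g,\phi_R\rangle=\langle v_n,\phi_R\rangle-\int_{|\omega|<2r}(1-\wh g)\,\wh{v_n}\,\overline{\wh{\phi_R}}\dd\omega .
\]
We have $(1-\wh g)^2\le1-\wh g^2$ and $|\wh{\phi_R}|\le R^{-d/2}\|\wh\phi\|_\infty$. The last integral is therefore at most $CR^{-d/2}(\|v_n\|_2^2-\|v_{n+1}\|_2^2)^{1/2}$ in absolute value, where $C$ depends only on $r$ and $\phi$. Summing over $n<N$ and using the Cauchy--Schwarz inequality, we get
\[
V_N(w_R)^{1/2}\ge\|v_N\|_2\ge\langle v_N,\phi_R\rangle\ge\langle w,\phi\rangle-C\,(N/R^d)^{1/2}\,\|w\|_2 .
\]
The claim follows for $c$ small enough.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cascade}]
Taking the modulus of a triangle wave and removing the mean doubles its frequency and halves its amplitude. This folding is familiar from depth separation results for neural networks \cite{Telgarsky}. We apply it to a slowly varying chirp, and then compress the chirp into a peak. Put $K:=2^n$.

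\emph{Step 1: Folding on the circle.} Let $\Delta$ be the $1$-periodic function with $\Delta(t)=1-4|t|$ for $|t|\le\frac12$. Then
\[
|\Delta(t)|=\frac{1+\Delta(2t)}2,\qquad
\Delta(t)=\frac8{\pi^2}\sum_{k\ge1\text{ odd}}\frac{\cos2\pi kt}{k^2},\qquad
|\cos2\pi t|=\frac2\pi+\frac4\pi\sum_{k\ge1}\frac{(-1)^{k+1}\cos4\pi kt}{4k^2-1}.
\]
Starting from $\cos2\pi t$, we perform $n$ steps. Step $m$ takes the modulus and then multiplies the Fourier coefficients by an even sequence $\mu_m:\Z\to[0,1]$ with $\mu_m(0)=0$.
\begin{itemize}
\item Let $\mu_1(2k)=1-1/(4k^2)$ for odd $k$, and $\mu_1=0$ elsewhere. The first step produces $\frac\pi8\Delta(2t)$.
\item For $1<m<n$, let $\mu_m(k)=1$ for all $k\ne0$. Step $m$ produces $\frac\pi82^{1-m}\Delta(2^mt)$.
\item Let $\mu_n$ be the indicator function of $\{\pm K\}$. The last step produces $\frac2{\pi K}\cos2\pi Kt$.
\end{itemize}
Now set $\mu_m(k)=0$ for all $m$ and all $|k|>D$. The output is still a real multiple of $\cos2\pi Kt$, and by continuity in $L^2(\T)$ this multiple tends to $\frac2{\pi K}>\frac1{2K}$ as $D\to\infty$. We fix a large $D$ and scale $\mu_n$ down, so that the $n$ steps map
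\begin{equation}\label{eq:fold}
\cos2\pi t\quad\text{to}\quad(2K)^{-1}\cos2\pi Kt .
\end{equation}

\emph{Step 2: Transfer to chirps.} For $p\in C_c(\Rd\times\T)$ and $T>0$, define
\[
p^T(x):=T^{-d/2}\,p\Big(\frac xT,\frac{|x|^2}{2T}\Big).
\]
Clearly $|p^T|=|p|^T$. For $g\in L^1(\Rd)$, put $p_g(y,t):=\int g(z)\,p(y,t-\langle y,z\rangle)\dd z$. The map $p\mapsto p_g$ multiplies the $k$-th Fourier coefficient of $p(y,\cdot)$ by $\wh g(ky)$. We have
\begin{equation}\label{eq:chirp}
\|p^T*g-(p_g)^T\|_2\to0,\qquad T\to\infty .
\end{equation}
Indeed, with $y=x/T$ and $t=|x|^2/(2T)$, the difference at $x$ equals
\[
\int_{\Rd}g(z)\,T^{-d/2}\Big(p\Big(y-\frac zT,\ t-\langle y,z\rangle+\frac{|z|^2}{2T}\Big)-p\big(y,\ t-\langle y,z\rangle\big)\Big)\mathrm dz .
\]
For fixed $z$, the factor multiplying $g(z)$ tends to zero in $L^2(\mathrm dx)$, because $p$ is uniformly continuous and compactly supported. Its norm is at most $2\|\sup_t|p(\cdot,t)|\|_2$. Minkowski's inequality and dominated convergence give \eqref{eq:chirp}.

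Choose $\eta>0$ so small that $(2D+1)\eta<|\xi|$, that $|\xi|-\eta>r$, and that $\wh v$ has no zeros on $\Omega:=B_\eta(\xi)$. For $|k|\le D$, the set $k\Omega$ is then disjoint from $k'\Omega$ for every integer $k'\ne k$. Fix a non-zero $a\in C_c^\infty(\Omega)$ with $a\ge0$. Let $\zeta\in C_c^\infty(\Omega)$ take values in $[0,1]$ and equal $1$ on the support of $a$. For $j\ge0$ and $1\le m\le n$, define $g_{j,m}\in\cG_r$ by
\[
\wh{g_{j,m}}(\omega):=\sum_{1\le|k|\le D}\mu_m(k)\,\zeta\Big(\frac{\omega}{kK^j}\Big).
\]
Then $0\le\wh{g_{j,m}}\le1$, and $\wh{g_{j,m}}(kK^jy)=\mu_m(k)$ for all $k\in\Z$ and all $y$ in the support of $a$. Apply $g_{j,1},\dots,g_{j,n}$ in turn, each preceded by a modulus. By \eqref{eq:fold} and \eqref{eq:chirp}, this maps
\begin{equation}\label{eq:stage}
\big(a(y)\cos2\pi K^jt\big)^T+o(1)\quad\text{to}\quad(2K)^{-1}\big(a(y)\cos2\pi K^{j+1}t\big)^T+o(1).
\end{equation}
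Here and below, $o(1)$ denotes a function that tends to zero in $L^2$ as $T\to\infty$.

\emph{Step 3: Creating and compressing the chirp.} For fixed $R>0$, completing the square shows that the Fourier transform of $(a(y)e^{2\pi iRt})^T$ is
\begin{equation}\label{eq:fresnel}
e^{-\pi iT|\omega|^2/R}\,T^{d/2}\int_{\Rd}a(y)\,e^{\pi iRT|y-\omega/R|^2}\dd y=e^{\pi id/4}\,e^{-\pi iT|\omega|^2/R}\,R^{-d/2}a(\omega/R)+o(1).
\end{equation}
The equality holds because convolution with $e^{-\pi id/4}(RT)^{d/2}e^{\pi iRT|y|^2}$ is the Fourier multiplier $e^{-\pi i|\cdot|^2/(RT)}$, which tends strongly to the identity on $L^2$.

Define $g^{\mathrm{in}}\in\cG_r$ by
\[
\wh{g^{\mathrm{in}}}(\omega):=\frac\gamma2\,e^{\pi id/4}\,e^{-\pi iT|\omega|^2}\,\frac{a(\omega)}{\wh v(\omega)},\qquad
\wh{g^{\mathrm{in}}}(-\omega):=\overline{\wh{g^{\mathrm{in}}}(\omega)},\qquad\omega\in\Omega,
\]
and $\wh{g^{\mathrm{in}}}=0$ outside $\pm\Omega$. The constant $\gamma>0$ is independent of $T$ and so small that $|\wh{g^{\mathrm{in}}}|\le1$. Since $v$ is real-valued, \eqref{eq:fresnel} with $R=1$ gives
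\[
v*g^{\mathrm{in}}=\gamma\,\big(a(y)\cos2\pi t\big)^T+o(1).
\]

Let $J\ge1$ and $R:=K^J$. Follow $g^{\mathrm{in}}$ by the filters of \eqref{eq:stage} for $j=0,\dots,J-1$. On this path of length $nJ+1$, the signal before the last modulus is $\gamma(2K)^{-J}(a(y)\cos2\pi Rt)^T+o(1)$. Now multiply the Fourier transform of the last filter by $\zeta(\omega/R)e^{\pi iT|\omega|^2/R}$. By \eqref{eq:fresnel}, the feature map of the path then converges in $L^2$, as $T\to\infty$, to
\[
\tfrac12\gamma\,(2K)^{-J}\,w_R,\qquad w:=|\check a| .
\]
Since $V_N$ is continuous on $L^2$ and non-increasing in $N$, we conclude that
\[
V_N(v)\ge V_{N+nJ+1}(v)\ge\tfrac14\gamma^2(2K)^{-2J}\,V_N(w_R)=\tfrac14\gamma^2R^{-2(1+1/n)}\,V_N(w_R).
\]
Neither $\gamma$ nor $w$ depends on $J$. Let $c$ be the constant of Lemma~\ref{lem:store}, and take the smallest $J\ge1$ with $N\le cK^{Jd}$. Then $V_N(w_R)\ge c$, and $R^d$ is at most a constant multiple of $N$. This proves the lemma.
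\end{proof}

\end{document}
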